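\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}

\title{Entropy and rigidity of noncommutative Bernoulli shifts of a sofic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noncommutative Bernoulli shifts of a sofic group are classified up to conjugacies with sufficiently fast polynomial decay: the eigenvalue list of the base state is a complete invariant. The entropy of the base is shown to be preserved under decay of any order greater than one.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a countably infinite group and $\varphi$ a faithful state on $\mathbb{M}_d(\mathbb{C})$, $d\ge2$, with density matrix $\rho_\varphi$ and entropy $H(\varphi)=-{\rm Tr}\,\rho_\varphi\log\rho_\varphi$. Denote by $M_\varphi$ the von Neumann algebra $\bigotimes_{g\in\Gamma}(\mathbb{M}_d(\mathbb{C}),\varphi)$ and by $\|\cdot\|_2$ the Hilbert norm defined by the product state. The centralizer $R_\varphi$ of this state is the hyperfinite ${\rm II}_1$-factor, and the state restricts to its trace $\tau$.

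The automorphism $\sigma_g$ of $M_\varphi$ moves the tensor factor at the site $s$ to the site $gs$. We call the action $\sigma$ on $M_\varphi$ a {\it noncommutative Bernoulli shift}. Its restriction to $R_\varphi$ is the {\it Connes--St{\o}rmer shift} \cite{CS,Popa}. Throughout, $\psi$ is a second faithful state, on $\mathbb{M}_b(\mathbb{C})$, $b\ge 2$, and a {\it conjugacy} is a state preserving $*$-isomorphism that commutes with $\sigma$.

Whether $H(\varphi)$ is a conjugacy invariant is a question raised by Vaes and Verraedt \cite{VV}. The answer is positive for $\mathbb{Z}$ by Connes and St{\o}rmer \cite{CS}. For amenable groups the entropy even classifies the Connes--St{\o}rmer shifts, by Nicoara and Popa \cite{NP}. Shlyakhtenko \cite{Sh} recently proved invariance for the free groups of finite rank. For classical shifts, Bowen's theorem \cite{Bowen} covers all sofic groups, among them $SL(3,\mathbb{Z})$ and the other residually finite Kazhdan groups. We treat the noncommutative shifts of all sofic groups, for maps that satisfy an analogue of a moment condition on the coding volume.

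For $F\subset\Gamma$ let $M_\varphi^F$ be the subalgebra generated by the sites in $F$, and let $E_F$ be the state preserving conditional expectation onto it. It maps $R_\varphi$ onto $R_\varphi^F=R_\varphi\cap M_\varphi^F$. We say that $x\in R_\varphi$ {\it has order} $p$ if
\begin{equation*}
\inf_{|F|\le m}\|x-E_F(x)\|_2^2=O(m^{-p}),\qquad m\to\infty.
\end{equation*}
A homomorphism $\theta:R_\psi\to R_\varphi$ has order $p$ if $\theta(x)$ has order $p$ whenever $x\in R_\psi^S$ with $S$ finite. A conjugacy has order $p$ if the restrictions of it and of its inverse to the centralizers have order $p$. Only the cardinality of $F$ enters the definition, and no approximation in the operator norm is required.

\begin{Th}\label{entropy}
Let $\Gamma$ be sofic and let $\theta:R_\psi\to R_\varphi$ be a unital trace preserving $*$-homomorphism that commutes with $\sigma$. If $\theta$ has order $p$ for some $p>1$, then $H(\psi)\le H(\varphi)$. In particular, a conjugacy of order $p>1$, either of the noncommutative Bernoulli shifts or of the Connes--St{\o}rmer shifts, preserves the entropy of the base.
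\end{Th}

The inequality in Theorem \ref{entropy} has no commutative counterpart: the Ornstein--Weiss factor map \cite{OW} over a free group has finite range and increases the base entropy.

For conjugacies of higher order we obtain a complete classification.

\begin{Th}\label{rigidity}
Let $\Gamma$ be sofic. The shifts on $M_\psi$ and $M_\varphi$ admit a conjugacy of order $(b+d)^2$ if and only if $\rho_\psi$ and $\rho_\varphi$ have the same eigenvalues, counted with multiplicity.
\end{Th}

The model for Theorem \ref{rigidity} is the theorem of Schmidt \cite{Schmidt}, which builds on the work of Parry \cite{Parry}: two classical Bernoulli shifts of $\mathbb{Z}$ that are finitarily isomorphic with finite expected code lengths have the same base. In Section \ref{other} we prove the next two statements. The first relies on an extension theorem from \cite{Sh}.

\begin{Th}\label{CSrigidity}
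Let $\Gamma$ be sofic and nonamenable. The Connes--St{\o}rmer shifts on $R_\psi$ and $R_\varphi$ admit a conjugacy of order $(b+d)^2$ if and only if $\rho_\psi$ and $\rho_\varphi$ have the same eigenvalues, counted with multiplicity.
\end{Th}

Let $\mu$ and $\nu$ be strictly positive probability vectors on alphabets $X$ and $Y$ of $d$ and $b$ letters. Taking $\rho_\varphi={\rm diag}\,\mu$, we regard $L^\infty(X^\Gamma,\mu^\Gamma)$ as the diagonal subalgebra of $R_\varphi$, and likewise for $\nu$ and $\psi$. An equivariant isomorphism of measure spaces $\alpha:(X^\Gamma,\mu^\Gamma)\to(Y^\Gamma,\nu^\Gamma)$ has order $p$ if the indicators of the sets $\{\xi:\alpha(\xi)_e=y\}$, $y\in Y$, have order $p$, and the same holds for $\alpha^{-1}$. This is so, for example, when both maps are finitary and the volumes of their coding balls have finite $p$-th moments.

\begin{Th}\label{classical}
Let $\Gamma$ be sofic. If $(X^\Gamma,\mu^\Gamma)$ and $(Y^\Gamma,\nu^\Gamma)$ admit an isomorphism of order $(b+d)^2$, then $\nu$ is a permutation of $\mu$.
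\end{Th}

We do not settle the question of \cite{VV} for arbitrary conjugacies over sofic groups. The assumption $p>1$ is needed in Proposition \ref{commutators}, and we do not know how to remove it.

\section{Proof of Theorem \ref{entropy}}

We copy local approximations of the unitaries $\theta(u)$ onto a sofic approximation of $\Gamma$ and multiply them at random. Each factor raises a certain entropy by a definite amount, while the total is bounded in terms of $H(\varphi)$. This way of counting goes back to Nayak \cite{Nayak}, and the passage from almost commuting matrix algebras to dimension bounds is studied in \cite{CRSV}. The pairing of left and right multiplications used below also underlies the invariant of \cite{Sh}.

\subsection{Approximating sequences}\label{approx}

Suppose that finitely many elements $x\in R_\varphi$ of order $p$ are given. Take the union of almost optimal sets for these elements and for $m=1,2,4,\ldots,2^k$. This produces finite sets $e\in F_0\subset F_1\subset\cdots$ with
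\begin{equation*}
|F_k|=O(2^k),\qquad \|x-E_{F_k}(x)\|_2=O(2^{-kp/2})
\end{equation*}
for each of the given $x$. By an {\it approximating sequence} for $x$ we mean a sequence $x_k\in R_\varphi^{F_k}$, bounded in the operator norm, with $\|x-x_k\|_2=O(2^{-kp/2})$.

The sequence $E_{F_k}(x)$ is an example. If $x$ is unitary, the $x_k$ can be chosen unitary. Indeed, write $a=E_{F_k}(x)$ as $a=w|a|$, with $w$ a unitary of the finite dimensional algebra $R_\varphi^{F_k}$. Then
$$
\|w-a\|_2^2=\tau\big((1-|a|)^2\big)\le\tau\big(1-|a|^2\big)=\|x-a\|_2^2 .
$$
The proof of the next estimate is postponed to Section \ref{translates}.

\begin{Prop}\label{commutators}
Let $p>1$ and let $(x_k)$, $(y_k)$ be approximating sequences for $x$, $y$. Then
$$
\lim_{k\to\infty}\ \sum_{g\in\Gamma}\big\|[\sigma_g(x_k),y_k]-[\sigma_g(x),y]\big\|_2^2=0 .
$$
\end{Prop}

\subsection{The Holevo quantity of $R_\psi^S$}\label{holevo}

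For a state $\omega$ on a finite dimensional $C^*$-algebra, $H(\omega)$ denotes the entropy of its density with respect to the trace that equals $1$ on minimal projections. The {\it Holevo quantity} of a finite family of states $(\omega_i)_{i\in I}$ is
$$
\chi=H\Big(\frac1{|I|}\sum_{i\in I}\omega_i\Big)-\frac1{|I|}\sum_{i\in I}H(\omega_i).
$$
It depends continuously on the family. It is the mean relative entropy of the $\omega_i$ with respect to their average, so it does not increase when all the states are composed with one unital completely positive map. For this and for subadditivity of entropy see \cite{OP}.

Fix a positive integer $n$ and $0<\epsilon<1/2$. Choose a finite set $K\subset\Gamma$ with $|K|\ge n/\epsilon$, and let $\mathcal{S}$ be the collection of its $n$-element subsets. For $S\in\mathcal{S}$ the algebra $B_S=R_\psi^S$ is the commutant of $\rho_\psi^{\otimes S}$ in $M_\psi^S$. Thus
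$$
B_S=\bigoplus_\lambda\mathbb{M}_{m_\lambda}(\mathbb{C}),\qquad \tau|_{B_S}=\sum_\lambda\pi_\lambda\,{\rm tr}_\lambda,\qquad\pi_\lambda=\lambda m_\lambda .
$$
Here $\lambda$ runs over the eigenvalues of $\rho_\psi^{\otimes S}$, $m_\lambda$ is the multiplicity, and ${\rm tr}_\lambda$ is the normalized trace. There are at most $(n+1)^b$ eigenvalues. Hence the Shannon entropy $H(\pi)$ satisfies
\begin{equation}\label{types}
H(\pi)\le b\log(n+1),\qquad H(\pi)+\sum_\lambda\pi_\lambda\log m_\lambda=nH(\psi).
\end{equation}

Let $G_S$ be the product over $\lambda$ of the groups of signed permutation matrices. It is a finite group of unitaries that spans $B_S$. For $u,u'\in G_S$ define a state on $B_S\otimes B_S^{\rm op}$ by
$$
\omega^0_{u,u'}(x\otimes y^{\rm op})=\tau(s^*xsy),\qquad s=u^*u'.
$$
It is a combination, with weights $\pi_\lambda$, of pure states on the summands $\mathbb{M}_{m_\lambda}\otimes\mathbb{M}_{m_\lambda}^{\rm op}$, so its entropy is $H(\pi)$. The average of $s^*xs$ over $s\in G_S$ is the centre valued trace of $x$. Therefore the average of the states $\omega^0_{u,u'}$ is $\sum_\lambda\pi_\lambda\,{\rm tr}_\lambda\otimes{\rm tr}_\lambda$. By (\ref{types}), their Holevo quantity is
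$$
2\sum_\lambda\pi_\lambda\log m_\lambda\ \ge\ 2nH(\psi)-2b\log(n+1).
$$
By continuity we can fix $\eta>0$ with the following property. For every $S\in\mathcal{S}$, any family of states $(\omega_{u,u'})$ on $B_S\otimes B_S^{\rm op}$ such that
\begin{equation}\label{close}
\big|\omega_{u,u'}(x\otimes y^{\rm op})-\omega^0_{u,u'}(x\otimes y^{\rm op})\big|\le9\eta\quad\text{ for all }u,u',x,y\in G_S
\end{equation}
has Holevo quantity
\begin{equation}\label{chi}
\chi\ge2nH(\psi)-2b\log(n+1)-1 .
\end{equation}

Now apply Subsection \ref{approx} to the unitaries $\theta(u)$, where $u\in G_S$, $S\in\mathcal{S}$. For a given $k$ put $F=F_k$, denote by $\widetilde u\in R_\varphi^F$ the unitary approximation of $\theta(u)$, and set $\widehat x=E_F(\theta(x))$ for $x\in B_S$. If $gS'\cap S=\emptyset$, then $\sigma_g(\theta(B_{S'}))$ commutes with $\theta(B_S)$. So by Proposition \ref{commutators} we can fix $k$ such that, for all $S\in\mathcal{S}$ and $x\in G_S$,
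\begin{equation}\label{near}
\|\widetilde x-\theta(x)\|_2\le\eta,\qquad\|\widehat x-\theta(x)\|_2\le\eta,
\end{equation}
\begin{equation}\label{total}
\sum_{S'\in\mathcal{S}}\ \sum_{u\in G_{S'}}\ \sum_{g:\;gS'\cap S=\emptyset}\big\|[\sigma_g(\widetilde u),\widehat x]\big\|_2^2\le\eta^2 .
\end{equation}

\subsection{The finite model}

Set $L=K\cup FF^{-1}F$. Since $\Gamma$ is sofic, there exist a nonempty finite set $V$, permutations $v\mapsto vg$ of $V$ $(g\in\Gamma)$ with $ve=v$, and a subset $V_0$ with $|V_0|\ge(1-\epsilon)|V|$, such that for every $v\in V_0$
\begin{description}
\item[\bf a)] the map $L\ni g\mapsto vg$ is injective;
\item[\bf b)] $(vg)h=v(gh)$ for all $g,h\in L$.
\end{description}

Take a maximal family of pairwise disjoint sets $v_1S_1,\ldots,v_JS_J$, where $v_j\in V_0$ and $S_j\in\mathcal{S}$. Let $Z$ be the complement of their union. By maximality, for $v\in V_0$ fewer than $n$ elements $g\in K$ satisfy $vg\in Z$. Counting the pairs $(v,g)\in V\times K$ with $vg\in Z$ gives $|K||Z|\le n|V|+\epsilon|K||V|$. Hence $|Z|\le2\epsilon|V|$, and
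\begin{equation}\label{number}
nJ\ge(1-2\epsilon)|V| .
\end{equation}

Put $N=\mathbb{M}_d(\mathbb{C})^{\otimes V}$ and $\rho=\rho_\varphi^{\otimes V}$. Let $R$ be the commutant of $\rho$ in $N$, with the trace $\tau_V={\rm Tr}(\rho\,\cdot)$ and the corresponding norm $\|\cdot\|_2$. Moving the site $g$ to the site $v_jg$ defines a trace preserving embedding $\iota_j:R_\varphi^L\to R$.

\begin{Lm}\label{copy}
For every $j$ and every $x\in G_{S_j}$ one has
$$
\sum_{i\ne j}\ \sum_{u\in G_{S_i}}\big\|[\iota_i(\widetilde u),\iota_j(\widehat x)]\big\|_2^2\le\eta^2 .
$$
\end{Lm}

\begin{proof}
An index $i$ contributes only if $v_if=v_jf'$ for some $f,f'\in F$. Put $g=f'f^{-1}$. By {\bf b)}, $v_i=v_jg$, and $v_ih=v_j(gh)$ for all $h\in F\cup K$. Therefore
$$
\iota_i(\widetilde u)=\iota_j(\sigma_g(\widetilde u)),\qquad v_iS_i=v_j(gS_i).
$$
The second equality shows that $gS_i\cap S_j=\emptyset$ and that the pair $(g,S_i)$ determines $i$. So the sum is bounded by the left hand side of (\ref{total}).
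\end{proof}

\subsection{Random products of unitaries}

Choose $u_j,u_j'\in G_{S_j}$, $1\le j\le J$, uniformly and independently. Set
$$
W_j=\iota_j\big(\widetilde{u_j}^{\,*}\,\widetilde{u_j'}\big),\qquad\Phi_j(z)=\mathbb{E}\,W_j^*zW_j,\quad z\in R .
$$
The following elementary inequality is a form of the quantum union bound (cf.\ \cite{Gao}).

\begin{Lm}\label{union}
Let $T_1,\ldots,T_m$ be positive contractions on a Hilbert space. Then
$$
\|z-T_m\cdots T_1z\|^2\le\sum_{i=1}^m\langle(1-T_i)z,z\rangle\quad\text{ for every vector }z.
$$
\end{Lm}

\begin{proof}
Put $r_0=0$ and $r_i=z-T_i\cdots T_1z$. Then $r_i=(1-T_i)z+T_ir_{i-1}$. The row $\big((1-T_i)^{1/2},\,T_i^{1/2}\big)$ has norm one, whence
$$
\|r_i\|^2\le\langle(1-T_i)z,z\rangle+\langle T_ir_{i-1},r_{i-1}\rangle\le\langle(1-T_i)z,z\rangle+\|r_{i-1}\|^2 .
$$
It remains to sum over $i$.
\end{proof}

\begin{Lm}\label{survival}
Let $x\in G_{S_j}$ and $z=\iota_j(\widehat x)$. Then $\|\Phi_1\cdots\Phi_{j-1}(z)-z\|_2\le\eta$.
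\end{Lm}

\begin{proof}
Write $U=\iota_i(\widetilde{u_i})$ and $\Psi_i(y)=\mathbb{E}\,UyU^*$. On $L^2(R,\tau_V)$ we have $\Phi_i=\Psi_i^*\Psi_i$, so $\Phi_i$ is a positive contraction. Moreover,
$$
\langle(1-\Phi_i)z,z\rangle=\|z\|_2^2-\|\Psi_i(z)\|_2^2=\mathbb{E}\,\|UzU^*-\Psi_i(z)\|_2^2\le\mathbb{E}\,\|[U,z]\|_2^2 .
$$
Now apply Lemmas \ref{union} and \ref{copy}.
\end{proof}

Let $\mathcal{H}$ be the space $N$ with the inner product ${\rm Tr}(y^*x)$. Left and right multiplications identify $B(\mathcal{H})$ with $N\otimes N^{\rm op}$. Denote by $\Omega_j$ the expectation of the vector state defined by the random unit vector $W_j\cdots W_1\rho^{1/2}$. The state $\Omega_0$ is pure. Since all the $W_i$ commute with $\rho$, both marginals of $\Omega_J$ have density $\rho$. By subadditivity,
\begin{equation}\label{upper}
H(\Omega_J)-H(\Omega_0)\le2|V|H(\varphi).
\end{equation}

\begin{Lm}\label{increment}
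$H(\Omega_j)-H(\Omega_{j-1})\ge2nH(\psi)-2b\log(n+1)-1$ for $1\le j\le J$.
\end{Lm}

\begin{proof}
Put $S=S_j$. For $u,u'\in G_S$ let $w=\iota_j(\widetilde u^{\,*}\widetilde{u'})$, and let $\Omega_{u,u'}$ be the state obtained from $\Omega_{j-1}$ by applying the unitary of left multiplication by $w$. These states have the same entropy as $\Omega_{j-1}$, and their average is $\Omega_j$. Hence their Holevo quantity equals $H(\Omega_j)-H(\Omega_{j-1})$.

Compose them with the unital completely positive map
$$
B_S\otimes B_S^{\rm op}\to N\otimes N^{\rm op},\qquad x\otimes y^{\rm op}\mapsto\iota_j(\widehat x)\otimes\iota_j(\widehat y)^{\rm op}.
$$
The resulting states are
$$
\omega_{u,u'}(x\otimes y^{\rm op})=\tau_V\Big(\Phi_1\cdots\Phi_{j-1}\big(w^*\iota_j(\widehat x)w\big)\,\iota_j(\widehat y)\Big).
$$
Let $x,y\in G_S$, $s=u^*u'$ and $x'=s^*xs\in G_S$. We make three replacements. First, six applications of (\ref{near}) give
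$$
\|w^*\iota_j(\widehat x)w-\iota_j(\widehat{x'})\|_2\le6\eta .
$$
Next, by Lemma \ref{survival}, the contraction $\Phi_1\cdots\Phi_{j-1}$ moves $\iota_j(\widehat{x'})$ by at most $\eta$. Finally, $|\tau(\widehat{x'}\,\widehat y)-\tau(x'y)|\le2\eta$, by (\ref{near}) and because $\theta$ preserves the trace. Thus (\ref{close}) holds. The lemma follows from (\ref{chi}) and the monotonicity of the Holevo quantity.
\end{proof}

\subsection{End of the proof of Theorem \ref{entropy}}

We may assume that $n$ was taken so large that the right hand side of (\ref{chi}) is positive. Summing the inequalities of Lemma \ref{increment} and using (\ref{number}) and (\ref{upper}), we obtain
$$
H(\varphi)\ge(1-2\epsilon)\left(H(\psi)-\frac{2b\log(n+1)+1}{2n}\right).
$$
Let $n\to\infty$ and $\epsilon\to0$ to get $H(\varphi)\ge H(\psi)$. A conjugacy maps centralizer onto centralizer, so the last assertion follows by applying this inequality in both directions.\qed

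\section{Proof of Theorem \ref{rigidity}}

Let $h_\varphi\in R_\varphi$ be the operator $-\log\rho_\varphi-H(\varphi)$ placed at the site $e$, and define $h_\psi\in R_\psi$ in the same way. Both have trace zero. The next statement holds for every countably infinite $\Gamma$.

\begin{Prop}\label{law}
Let $T:M_\psi\to M_\varphi$ be a state preserving $*$-isomorphism and put $q=T(h_\psi)$. Suppose that $T(\sigma_g(h_\psi))=\sigma_g(q)$ for all $g$ and that $q$ has order $p=(b+d)^2$. Then $h_\psi$ and $h_\varphi$ have the same distribution with respect to the traces.
\end{Prop}

We prove it by comparing cumulants. For classical finitary codes, the variance of the information function was used by Harvey and Peres \cite{HP}, and its higher moments by Gabor \cite{Gabor}.

For any element $x$ of order $p$, the differences of an approximating sequence give an expansion
\begin{equation}\label{shells}
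x=\sum_{k\ge0}a_k,\qquad a_k\in R_\varphi^{F_k},\quad\sup_k\|a_k\|<\infty,\quad\|a_k\|_2=O(2^{-kp/2}).
\end{equation}
Set $\partial_s=1-E_{\Gamma\setminus\{s\}}$. This is an orthogonal projection in $L^2(M_\varphi)$. Since $\partial_s\sigma_g(a_k)=0$ unless $s\in gF_k$, for $p>2$ we have
\begin{equation}\label{summable}
\sum_{g\in\Gamma}\|\partial_s\sigma_g(x)\|_2\le\sum_{k\ge0}|F_k|\,\|a_k\|_2<\infty .
\end{equation}

\subsection{The generator of the modular group}

\begin{Lm}\label{generator}
Under the assumptions of Proposition \ref{law}, the element $z=q-h_\varphi$ satisfies $\sum_{g\in\Gamma}\partial_s\sigma_g(z)=0$ for every $s\in\Gamma$.
\end{Lm}

\begin{proof}
It suffices to take $s=e$. Let finite sets $\Gamma_m$ increase to $\Gamma$, and put $Q_m=\sum_{g\in\Gamma_m}\sigma_g(q)$. The automorphisms ${\rm Ad}\exp\big(-it\sum_{g\in\Gamma_m}\sigma_g(h_\psi)\big)$ preserve the state of $M_\psi$ and agree with its modular group on $M_\psi^{\Gamma_m}$. Also, $T$ intertwines the modular groups. Therefore the unitaries $U_m(t)$ of $L^2(M_\varphi)$ induced by ${\rm Ad}\exp(-itQ_m)$ converge strongly to the modular unitaries $\Delta^{it}$.

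Fix $x\in M_\varphi^{\{e\}}$. In the decomposition
$$
L^2(M_\varphi)=\mathbb{M}_d(\mathbb{C})\otimes L^2\big(M_\varphi^{\Gamma\setminus\{e\}}\big)
$$
the map $y\mapsto[y,x]$ acts on the first factor. So it is bounded, and $[y,x]=[\partial_ey,x]$. By (\ref{summable}), the series $\zeta=\sum_g\partial_e\sigma_g(q)$ converges, and $[Q_m,x]\to[\zeta,x]$. Letting $m\to\infty$ in
$$
U_m(t)x-x=-i\int_0^tU_m(r)[Q_m,x]\,dr,
$$
we get $\Delta^{it}x-x=-i\int_0^t\Delta^{ir}[\zeta,x]\,dr$. Differentiation at $t=0$ yields $[h_\varphi,x]=[\zeta,x]$.

As $x$ is arbitrary, $\zeta-h_\varphi$ lies in $1\otimes L^2\big(M_\varphi^{\Gamma\setminus\{e\}}\big)$, the kernel of $\partial_e$. But $\partial_e$ fixes both $\zeta$ and $h_\varphi$. Hence $\zeta=h_\varphi=\sum_g\partial_e\sigma_g(h_\varphi)$.
\end{proof}

\subsection{Cumulants summed over $\Gamma$}

Fix $n$ with $2\le n\le b+d-1$; note that $p>n(n-1)$. For $y_1,\ldots,y_n\in R_\varphi$ and $I\subset\{1,\ldots,n\}$, let $y_I$ be the product of the $y_i$, $i\in I$, in increasing order. Define
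$$
\kappa_n(y_1,\ldots,y_n)=\sum_{\mathcal{P}}(-1)^{|\mathcal{P}|-1}(|\mathcal{P}|-1)!\prod_{I\in\mathcal{P}}\tau(y_I),
$$
where $\mathcal{P}$ runs over the partitions of $\{1,\ldots,n\}$. This form is multilinear and $\sigma$-invariant. By H\"older's inequality, $|\kappa_n(y_1,\ldots,y_n)|\le C_n\prod_i\|y_i\|_n$.

The number $\kappa_n$ is the coefficient of $t_1\cdots t_n$ in $\log\sum_I\tau(y_I)\prod_{i\in I}t_i$, where the commuting variables $t_i$ satisfy $t_i^2=0$. Suppose that the $y_i$ split into two nonempty groups lying in commuting independent subalgebras. Then the sum under the logarithm factorizes, so $\kappa_n=0$. We refer to this as the {\it splitting property}.

For $x_1,\ldots,x_n$ of order $p$, put
$$
c_n(x_1,\ldots,x_n)=\sum_{g_2,\ldots,g_n\in\Gamma}\kappa_n\big(x_1,\sigma_{g_2}(x_2),\ldots,\sigma_{g_n}(x_n)\big).
$$

\begin{Lm}\label{cumulant}
This series converges absolutely. Its sum is zero if one of the $x_i$ is the element $z$ of Lemma \ref{generator}.
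\end{Lm}

\begin{proof}
Expand each $x_i=\sum_ka_{i,k}$ as in (\ref{shells}). Then
$$
\|a_{i,k}\|_n\le\|a_{i,k}\|^{1-2/n}\|a_{i,k}\|_2^{2/n}=O(2^{-kp/n}).
$$
Fix $k_1,\ldots,k_n$ and put $g_1=e$. By the splitting property, the cumulant of the elements $\sigma_{g_i}(a_{i,k_i})$ vanishes unless the intersection graph of the sets $g_iF_{k_i}$ is connected. Along an edge $\{i,j\}$ of a spanning tree there are at most $|F_{k_i}||F_{k_j}|$ choices for $g_i^{-1}g_j$. So at most $n^{n-2}\prod_i|F_{k_i}|^{n-1}$ tuples $(g_2,\ldots,g_n)$ contribute. The fully expanded series is therefore dominated by a constant multiple of
$$
\Big(\sum_{k\ge0}2^{k(n-1-p/n)}\Big)^n<\infty .
$$

Now let $x_i=z$. By invariance, we may hold any one of $g_1,\ldots,g_n$ equal to $e$ and sum over the rest; we hold one with index different from $i$. Expand all the arguments except $x_i$, and sum over $g_i$ first. It is then enough to show that $\sum_g\ell(\sigma_g(z))=0$, where
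$$
\ell(y)=\kappa_n(y_1,\ldots,y_{i-1},y,y_{i+1},\ldots,y_n)
$$
and the $y_j$ belong to $R_\varphi^S$ for a finite set $S=\{s_1,\ldots,s_m\}$. The functional $\ell$ is bounded for $\|\cdot\|_2$ and vanishes on $R_\varphi^{\Gamma\setminus S}$. Hence
$$
\ell=\ell\circ(1-E_{\Gamma\setminus S})=\sum_{r=1}^m\ell\circ E_{\Gamma\setminus\{s_1,\ldots,s_{r-1}\}}\circ\partial_{s_r},
$$
and Lemma \ref{generator} applies.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{law}]
By multilinearity and Lemma \ref{cumulant},
$$
c_n(q,\ldots,q)=c_n(h_\varphi,\ldots,h_\varphi).
$$
The elements $\sigma_g(q)=T(\sigma_g(h_\psi))$ commute and are independent. So in $c_n(q,\ldots,q)$ only the term with $g_2=\cdots=g_n=e$ survives, and it is the ordinary $n$-th cumulant of $h_\psi$. In the same way, $c_n(h_\varphi,\ldots,h_\varphi)$ is the $n$-th cumulant of $h_\varphi$.

Both means vanish, so the two distributions have equal moments of orders $0,1,\ldots,b+d-1$. Their difference is a signed measure on at most $b+d$ points. It is zero because a Vandermonde matrix is invertible.
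\end{proof}

\subsection{End of the proof of Theorem \ref{rigidity}}\label{end}

Let $T$ be a conjugacy of order $(b+d)^2$. Theorem \ref{entropy} gives $H(\psi)=H(\varphi)$. Together with Proposition \ref{law}, this shows that the distribution of $-\log\rho_\psi$ in the state $\psi$ equals that of $-\log\rho_\varphi$ in the state $\varphi$. The mass of the point $-\log\lambda$ is $\lambda$ times the multiplicity of the eigenvalue $\lambda$. Hence the eigenvalue lists coincide.

Conversely, if they coincide, one unitary applied at every site defines a conjugacy of every order.\qed

\section{The Connes--St{\o}rmer shifts and the classical shifts}\label{other}

\subsection{Proof of Theorem \ref{CSrigidity}}

We use the following part of \cite[Theorem 1.2]{Sh}: {\it if $\Gamma$ is countable and nonamenable, then every conjugacy $\theta:R_\psi\to R_\varphi$ of Connes--St{\o}rmer shifts extends to a state preserving normal isomorphism $T:M_\psi\to M_\varphi$.}

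The extension need not commute with $\sigma$ on all of $M_\psi$, but it does on $R_\psi$, which contains $h_\psi$. So Proposition \ref{law} applies when $\theta$ has order $(b+d)^2$. Theorem \ref{entropy} gives $H(\psi)=H(\varphi)$, and we conclude as in Subsection \ref{end}.\qed

\subsection{Proof of Theorem \ref{classical}}

Let $\alpha$ be the isomorphism, and let $f$ be the indicator of a set $\{\xi:\alpha(\xi)_e=y\}$. If the coordinate $\xi_s$ is resampled independently, the function $\sigma_g(f)$ changes its value with probability $2\|\partial_s\sigma_g(f)\|_2^2$. By (\ref{summable}), these probabilities are summable over $g$. The Borel--Cantelli lemma shows that, almost surely, only finitely many coordinates of $\alpha(\xi)$ change.

Every letter has positive probability, so this holds almost surely for every change of one coordinate. Such changes are nonsingular, so it also holds for every change of finitely many coordinates. The same argument applies to $\alpha^{-1}$. Thus, up to null sets, $\alpha$ identifies the two equivalence relations of agreement outside a finite set.

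The von Neumann algebras of these relations \cite{FM}, with the states defined by $\mu^\Gamma$ and $\nu^\Gamma$, are $M_\varphi$ and $M_\psi$ with their product states. Consequently, composition with $\alpha$ extends from the diagonal subalgebra to a state preserving isomorphism $T:M_\psi\to M_\varphi$. The operator $h_\psi$ is diagonal, so $T$ satisfies the assumptions of Proposition \ref{law}. By Bowen's theorem \cite{Bowen}, isomorphic Bernoulli shifts of a sofic group with finite bases have equal base entropies. We conclude as in Subsection \ref{end}.\qed

\section{Commutators of translates}\label{translates}

For $a,a'\in R_\varphi$ put
$$
Q(a,a')=\Big(\sum_{g\in\Gamma}\big\|[\sigma_g(a),a']\big\|_2^2\Big)^{1/2}.
$$

\begin{Lm}\label{overlap}
Let $a\in R_\varphi^F$ and $a'\in R_\varphi^{F'}$, where $F$ and $F'$ are finite. Set $t=|F|^{1/2}\|a\|_2$ and $t'=|F'|^{1/2}\|a'\|_2$. Then
$$
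Q(a,a')^2\le4(tt')^2+4\|a\|\,\|a'\|\,tt' .
$$
\end{Lm}

\begin{proof}
The commutator vanishes unless $g\in F'F^{-1}$, a set of at most $|F||F'|$ elements. Since $\tau$ is a trace,
\begin{equation}\label{square}
\big\|[\sigma_g(a),a']\big\|_2^2\le2\tau\big(\sigma_g(a^*a)\,a'a'^*\big)+2\tau\big(\sigma_g(aa^*)\,a'^*a'\big).
\end{equation}

Let $f\in R_\varphi^F$ and $f'\in R_\varphi^{F'}$ be positive. We use the Hoeffding decomposition (see \cite{ES})
$$
f=\sum_{S\subset F}f_S,\qquad f_S=\Big(\prod_{s\in S}\partial_s\Big)E_S(f).
$$
Components with different $S$ are orthogonal, $f_\emptyset=\tau(f)$, and $\sigma_g(f_S)=\sigma_g(f)_{gS}$. Therefore
$$
\sum_{g\in\Gamma}\big|\tau(\sigma_g(f)f')-\tau(f)\tau(f')\big|\le\sum_{(g,S)}\|f_S\|_2\,\|f'_{gS}\|_2,
$$
where the last sum is over the pairs with $\emptyset\ne S\subset F$ and $gS\subset F'$. A given $S$ occurs in at most $|F'|$ pairs, and a given set $gS$ occurs in at most $|F|$ pairs. By the Cauchy--Schwarz inequality,
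$$
\sum_{g\in F'F^{-1}}\tau(\sigma_g(f)f')\le|F||F'|\,\tau(f)\tau(f')+\big(|F||F'|\big)^{1/2}\|f\|_2\,\|f'\|_2 .
$$
Apply this to both terms of (\ref{square}). For $f=a^*a$ or $f=aa^*$ one has $\tau(f)=\|a\|_2^2$ and $\|f\|_2\le\|a\|\,\|a\|_2$, and similarly for $a'$. The lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{commutators}]
Put $a_l=x_l-x_{l-1}$ and $a'_l=y_l-y_{l-1}$, where $x_{-1}=y_{-1}=0$. These elements lie in $R_\varphi^{F_l}$ and are uniformly bounded. Both $|F_l|^{1/2}\|a_l\|_2$ and $|F_l|^{1/2}\|a_l'\|_2$ are $O(2^{-l(p-1)/2})$. By Lemma \ref{overlap},
$$
Q(a_l,a'_m)\le C\,2^{-(l+m)(p-1)/4}.
$$
For $r>k$, Minkowski's inequality now gives
$$
\Big(\sum_{g\in\Gamma}\big\|[\sigma_g(x_k),y_k]-[\sigma_g(x_r),y_r]\big\|_2^2\Big)^{1/2}\le C\sum_{\max(l,m)>k}2^{-(l+m)(p-1)/4}.
$$
For each $g$ the commutator $[\sigma_g(x_r),y_r]$ tends to $[\sigma_g(x),y]$ in $\|\cdot\|_2$ as $r\to\infty$. By Fatou's lemma, the same bound holds with $x,y$ in place of $x_r,y_r$. Since $p>1$, the right hand side tends to zero as $k\to\infty$.
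\end{proof}

\end{document}
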